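# String Diagrams for All Effectful Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Román and Sobociński showed that the computations of a free strict effectful category are string diagrams with a runtime wire. We remove both hypotheses: every effectful category sits fully faithfully inside the state construction of a monoidal category. We then ask whether the wires may bend. In the symmetric case they may exactly when the category embeds into a traced one, which gives a structure theorem for traced premonoidal categories. In the plane, bending is sound for free premonoidal categories but, in contrast with the monoidal case, unsound for a free effectful category on three generators.

## 1. Introduction

String diagrams turn the axioms of monoidal categories into deformations of pictures [JS91]. Side effects break one of these axioms, the interchange law, and are modelled instead by premonoidal and effectful categories [PR97]. Jeffrey [Jef97] recovered a graphical calculus by threading an extra wire, the *runtime*, through every effect. Román and Sobociński [RS25] justified this calculus for free strict effectful categories. Earnshaw, Nester and Román [ENR25] extended the free construction to several runtimes.

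These results have two limitations. First, the effectful categories that arise in semantics are rarely free or strict. Second, wires must run from top to bottom, whereas in monoidal categories bending wires is known to prove no new equations [DV22, Del19]. The strongest statement one could hope for is that *every* effectful category is a monoidal category with a runtime, and that its wires may *bend*. We prove the first half in full. We disprove the second half, even for free effectful categories, and we identify what it requires in the symmetric case. In short,

> *Every effectful category has a runtime; its wires bend if it has a trace.*

### 1.1. Synopsis

Section 2 fixes definitions. Section 3 constructs a runtime for every effectful category, and Section 4 gives an example that limits what can be asked of it. Sections 5 and 6 study bent wires in the symmetric and the planar case.

### 1.2. Contributions

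Our first contribution is that every effectful category, whether planar, braided or symmetric, embeds fully faithfully into a state construction (Theorem 3.3). Runtime diagrams are therefore complete for arbitrary equational theories (Theorem 3.5), of which the main theorem of [RS25] is the case with no equations.

Our second contribution is that every traced effectful category embeds into the state construction of a compact closed category, missing at most one morphism in each hom-set (Theorem 5.4).

Our third contribution concerns free planar effectful categories. Bending wires is sound if every pure generator has an input, or if every pure generator has an output (Theorem 6.2). It can fail with only one exception of each kind (Theorem 6.5).

## 2. Effectful Categories and Runtimes

We compose in diagrammatic order, write objects for their identities, and often omit the symbol $\otimes$. Categories are small relative to some universe.

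### 2.1. Effectful categories

A *premonoidal category* has whiskering functors $A\otimes-$ and $-\otimes B$, which need not interchange. A morphism is *central* if it interchanges with every morphism on both sides. The associators and unitors are central, are natural in each variable separately, and satisfy the pentagon and triangle equations.

**Definition 2.1** (Effectful category). An *effectful category* is an identity-on-objects functor $J\colon\mathbb V\to\mathbb C$ from a monoidal category of *pure* morphisms to a premonoidal category of *computations*. It must preserve the premonoidal structure strictly and have central image. It is *braided* or *symmetric* if $\mathbb V$ is so and the image of the braiding is natural in each variable in $\mathbb C$.

An *effectful functor* consists of a strong monoidal functor $F_0\colon\mathbb V\to\mathbb V'$ and a functor $F\colon\mathbb C\to\mathbb C'$ with $J;F=F_0;J'$. The comparison $F_0A\otimes F_0B\cong F_0(A\otimes B)$ must be natural in each variable for computations. It is an *embedding* if $F_0$ and $F$ are faithful, and *fully faithful* if both are.

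A premonoidal category is an effectful category over its centre, so our results apply to premonoidal categories too.

An *effectful polygraph* $\mathcal P$ consists of objects, pure generators and effectful generators, each generator being typed by two lists of objects. A *layer* is a whiskered generator $P\,g\,Q$. The computations of the free strict effectful category $\mathrm{Eff}(\mathcal P)$ are the composable sequences of layers, modulo the *exchanges*

$$(P\,g\,Q\,A'\,S);(P\,B\,Q\,g'\,S)=(P\,A\,Q\,g'\,S);(P\,g\,Q\,B'\,S)$$

for generators $g\colon A\to B$ and $g'\colon A'\to B'$ of which at least one is pure. Its pure morphisms are obtained in the same way from pure layers.

### 2.2. The state construction

**Definition 2.2** (Runtime). A *runtime* in a monoidal category $\mathbb M$ is an object of its Drinfeld centre. That is, it is an object $R$ with a natural isomorphism $\sigma_X\colon XR\to RX$ satisfying $\sigma_{XY}=(X\sigma_Y);(\sigma_XY)$, with associators understood. In a braided category we take $\sigma$ to be the braiding.

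**Definition 2.3** (State construction [PR97]). The effectful category $\mathrm{St}(\mathbb M,R)$ has $\mathbb M$ as its pure part. Its computations $A\to B$ are the morphisms $f\colon RA\to RB$, and $Jv=R\otimes v$. Right whiskering is $f\otimes X$, and left whiskering is

$$X\triangleleft f=(\sigma_X^{-1}A);(Xf);(\sigma_XB).$$

Pure morphisms are central by interchange and naturality of $\sigma$. The equation for $\sigma_{XY}$ makes left whiskering associative.

## 3. String Diagrams for All Effectful Categories

### 3.1. Constructing a runtime

Let $\mathcal E=(J\colon\mathbb V\to\mathbb C)$ be any effectful category. Put $\mathbb M_0=\mathbb V$ and $\mathbb M_1=\mathbb C$. Let $\mathbb M_2$ have the same objects and exactly one morphism between any two of them. Define

$$\mathrm{Tot}(\mathcal E)=\mathbb M_0\sqcup\mathbb M_1\sqcup\mathbb M_2,$$

and write $(i,A)$ for the object $A$ of $\mathbb M_i$. The *grade* $i$ counts runtimes, with $2$ standing for two or more.

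**Lemma 3.1.** *The category $\mathrm{Tot}(\mathcal E)$ is monoidal, with $(i,A)\otimes(j,B)=(\min(i+j,2),A\otimes B)$ and unit $(0,I)$. It is strict, braided or symmetric whenever $\mathcal E$ is.*

*Proof.* On $\mathbb V\times\mathbb V$ we use the tensor of $\mathbb V$. For $v\colon A\to B$ in $\mathbb V$ and $f\colon A'\to B'$ in $\mathbb C$, we put

$$v\otimes f=(Jv\otimes A');(B\otimes f),\qquad f\otimes v=(f\otimes A);(B'\otimes Jv).$$

These are bifunctors because $Jv$ is central. Every other tensor lands in $\mathbb M_2$, where it is forced.

The structural isomorphisms are those of $\mathbb V$ in grade $0$, their images under $J$ in grade $1$, and the unique morphisms in grade $2$. Naturality can be checked one variable at a time. In grade $1$, this is the separate naturality required of $\mathbb C$. The coherence equations hold in $\mathbb V$, hence in $\mathbb C$ after applying $J$. All diagrams commute in $\mathbb M_2$. ∎

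**Lemma 3.2.** *The object $R=(1,I)$ is a runtime in $\mathrm{Tot}(\mathcal E)$.*

*Proof.* For $X=(0,A)$, let $\sigma_X=J(\rho_A;\lambda_A^{-1})\colon A\otimes I\to I\otimes A$. For any other $X$, the morphism $\sigma_X$ lies in grade $2$ and is forced. The required equations follow from coherence in $\mathbb V$ when all their variables have grade $0$, and are automatic otherwise. If $\mathbb V$ has a braiding $\beta$, then $\beta_{A,I}=\rho_A;\lambda_A^{-1}$, so $\sigma$ is the braiding of $\mathrm{Tot}(\mathcal E)$. ∎

**Theorem 3.3** (Every effectful category has a runtime). *For every effectful category $\mathcal E$, there are a monoidal category $\mathbb M$, a runtime $R$, and a fully faithful effectful functor $\mathcal E\to\mathrm{St}(\mathbb M,R)$. In particular,*

$$\mathbb V(A,B)\cong\mathbb M(A,B),\qquad\mathbb C(A,B)\cong\mathbb M(R\otimes A,R\otimes B).$$

*If $\mathcal E$ is braided or symmetric, so are $\mathbb M$ and the functor. Moreover, $\mathbb M$ can be chosen complete, cocomplete and closed on both sides.*

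*Proof.* Take $\mathbb M=\mathrm{Tot}(\mathcal E)$, and let $F_0$ be the inclusion of grade $0$. Since $R\otimes(0,A)=(1,I\otimes A)$, the computations $(0,A)\to(0,B)$ of the state construction form the set $\mathbb C(I\otimes A,I\otimes B)$. Put

$$F(f)=I\otimes f=\lambda_A;f;\lambda_B^{-1}.$$

This functor is fully faithful and commutes with $J$.

Each whiskering of $F(f)$ by $X$ is, by definition, a whiskering of $f$ by $X$ and $I$ conjugated by associators and unitors. Separate naturality and coherence in $\mathbb V$ then give $F(f)\otimes X=F(f\otimes X)$ and $X\triangleleft F(f)=F(X\otimes f)$.

For the last claim, pass to presheaves on $\mathbb M$ with Day convolution [Day70]. This category is complete, cocomplete and closed on both sides, and it inherits any braiding or symmetry. The Yoneda embedding is fully faithful and strong monoidal. The tensor is cocontinuous in each variable, so $\sigma$ and its equation extend uniquely from representables to all presheaves. ∎

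When $\mathbb M$ is closed, we get $\mathbb C(A,B)\cong\mathbb M(A,R\multimap(R\otimes B))$. Every effectful category is thus a full subcategory of the Kleisli category of a linear state monad.

Strictifying $\mathbb M$ also strictifies $\mathcal E$, and we suppress associators and unitors from now on.

### 3.2. Equational theories

An *effectful theory* $\mathcal T$ is an effectful polygraph together with equations between pure morphisms and equations between computations. It presents a strict effectful category $\mathrm{Eff}(\mathcal T)$.

**Definition 3.4** (Runtime category of a theory). The strict monoidal category $\mathrm{Run}(\mathcal T)$ is generated by:

- the objects of $\mathcal T$ and a new object $R$;
- the pure generators of $\mathcal T$;
- a morphism $g\colon RA\to RB$ for each effectful generator $g\colon A\to B$;
- an invertible crossing $\sigma_X\colon XR\to RX$ for each generating object $X$, including $R$.

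Crossings extend to lists by the equation of Definition 2.2. We impose naturality of $\sigma$ with respect to every generator. We also impose the equations of $\mathcal T$, translating computations layer by layer with the formulas of Definition 2.3.

The object $R$ is then a runtime, and the generators define a strict effectful functor

$$H\colon\mathrm{Eff}(\mathcal T)\to\mathrm{St}(\mathrm{Run}(\mathcal T),R).$$

This functor is universal. Let $\mathbb M$ be strict, and take a strict effectful functor $\mathrm{Eff}(\mathcal T)\to\mathrm{St}(\mathbb M,R')$. Together with the runtime $R'$, it interprets every generator of $\mathrm{Run}(\mathcal T)$ and validates every equation. It therefore factors through $H$, by a unique strict monoidal functor preserving the runtime and its crossings.

**Theorem 3.5** (Completeness for theories). *The functor $H$ is fully faithful for every effectful theory $\mathcal T$.*

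*Proof.* The embedding of $\mathrm{Eff}(\mathcal T)$ into the state construction of $\mathrm{Tot}(\mathrm{Eff}(\mathcal T))$ is strict, so it factors through $H$. Hence $H$ is faithful.

For fullness, note that every generator preserves the number of occurrences of $R$. A morphism with no $R$ in its boundary is thus a composite of pure layers.

A morphism $RA\to RB$ is a composite of layers between objects of the form $PRQ$. Conjugate each layer by the isomorphisms $\sigma_PQ\colon PRQ\to RPQ$, which leaves the composite unchanged. Then:

- a crossing layer becomes an identity;
- a pure layer becomes $R$ tensored with a pure layer, by naturality and interchange;
- an effectful layer $PgQ$ becomes $(P\triangleleft g)\otimes Q$.

All of these lie in the image of $H$. ∎

**Corollary 3.6** (String diagrams for theories). *Two computations are equal in $\mathrm{Eff}(\mathcal T)$ if and only if their runtime diagrams are related by progressive isotopy, the equations for crossings, and the equations of $\mathcal T$.*

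*Proof.* Combine Theorem 3.5 with the description of free monoidal categories by progressive diagrams [JS91]. ∎

A diagram with one runtime never contains $\sigma_R$. A theory without equations therefore gives back [RS25, Theorem 3.14].

### 3.3. Many runtimes

Let $(E,\oplus,0)$ be a partial commutative monoid. An *$E$-graded monoidal category* [ENR26] has categories $\mathbb C_a$, for $a\in E$, over a common monoid of objects. It has strictly associative and unital tensor functors $\mathbb C_a\times\mathbb C_b\to\mathbb C_{a\oplus b}$ whenever $a\oplus b$ is defined. Tensoring on either side with the identity of $I$ in $\mathbb C_b$ gives the same *regrading* functor $\mathbb C_a\to\mathbb C_{a\oplus b}$.

**Proposition 3.7.** *For every $E$-graded monoidal category, there is a strict monoidal category $\mathbb M$ with runtimes $R_a$ such that $R_0=I$, $R_aR_b=R_{a\oplus b}$ whenever $a\oplus b$ is defined, and*

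$$\mathbb C_a(A,B)=\mathbb M(R_aA,R_aB),$$

*compatibly with composition and tensor.*

*Proof.* Make $E$ total by adjoining an absorbing element $\infty$. Let $\mathbb C_\infty$ have one morphism between any two objects. The disjoint union of the categories $\mathbb C_a$ is then strict monoidal. Take $R_a=(a,I)$. The functors $R_a\otimes-$ and $-\otimes R_a$ coincide by the property of regrading, so we may take $\sigma$ to be the identity. ∎

## 4. Example: Printing and Aborting

Our construction discards all information about diagrams with two runtimes, and it provides no duals. One example shows that neither defect can be removed in general.

Let $\Sigma$ be a nonempty alphabet. Consider the Kleisli category of the monad $\Sigma^\ast\times(-+1)$, with functions as pure morphisms. Let $k\colon1\to1$ print a letter, and let $h\colon1\to\varnothing$ abort without printing. Then $k;h\neq h$.

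Write $Z$ for $\varnothing$, and let $d\colon ZZ\to Z$ be the unique function. Parallel computations with empty domain are equal, so

$$k\otimes Z=Z\otimes k=\mathrm{id}_Z,\qquad(h\otimes Z);d=\mathrm{id}_Z.$$

We keep these names for the images under an effectful functor.

**Proposition 4.1.** *Consider any effectful functor out of this category.*

1. *If its target is $\mathrm{St}(\mathbb M,R)$, then $R\otimes(k;h)=R\otimes h$ in $\mathbb M$.*
2. *If the pure part of its target has left and right duals, then $k;h=h$ in the target.*

*Proof.* (1) In $\mathbb M$ we have $k\colon R\to R$ and $h\colon R\to RZ$, with $Zk=\mathrm{id}$ and $(hZ);(Rd)=\mathrm{id}$. For any $t\colon R\to ZR$, interchange gives

$$Rt=(Rt);(hZR);(RdR)=(hR);(RZt);(RdR).$$

So $Rt$ depends only on $Zt$. Apply this to $t=h;\sigma_Z^{-1}$ and to $k;t$, for which $Z(k;t)=Zt$, and cancel $R\sigma_Z^{-1}$.

(2) Take pure $\eta\colon I\to ZZ^\ast$ and $\varepsilon\colon Z^\ast Z\to I$ with $(\eta Z);(Z\varepsilon)=\mathrm{id}$. By centrality of $\eta$,

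$$k;h=k;h;(\eta Z);(Z\varepsilon)=\eta;(kZZ^\ast);(ZZ^\ast h);(Z\varepsilon).$$

Since $kZ=\mathrm{id}$, the right-hand side equals $\eta;(ZZ^\ast h);(Z\varepsilon)=h$. ∎

In Theorem 3.3 we therefore cannot require $R\otimes-$ to be faithful, and we cannot require $\mathbb M$ to have duals. Nor can $\mathbb M$ be cartesian, since copying and discarding $R$ would recover $f$ from $R\otimes f$.

## 5. String Diagrams for Traced Effectful Categories

In a compact closed category, diagrams may be deformed arbitrarily. We now determine which symmetric effectful categories have a runtime in such a category. The following definition follows Benton and Hyland [BH03].

**Definition 5.1** (Traced effectful category). A symmetric effectful category is *traced* if $\mathbb V$ is a traced symmetric monoidal category and there are operators $\mathrm{Tr}^U\colon\mathbb C(AU,BU)\to\mathbb C(A,B)$ satisfying:

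- *tightening:* $\mathrm{Tr}^U((gU);f;(hU))=g;\mathrm{Tr}^U(f);h$ for all computations $g$ and $h$;
- *sliding:* $\mathrm{Tr}^U(f;(B\,Jv))=\mathrm{Tr}^{U'}((A\,Jv);f)$ for pure $v\colon U'\to U$;
- *vanishing:* $\mathrm{Tr}^I(f)=f$ and $\mathrm{Tr}^{UU'}(f)=\mathrm{Tr}^U(\mathrm{Tr}^{U'}(f))$;
- *superposing:* $\mathrm{Tr}^U(Xf)=X\,\mathrm{Tr}^U(f)$;
- *purity:* $\mathrm{Tr}^U(Jv)=J(\mathrm{Tr}^U v)$.

The state construction of a traced symmetric monoidal category is traced, with the same operator.

We use two published results.

- The free traced symmetric monoidal category on a polygraph consists of *nets* up to isomorphism [HHP08; Sel10, §5.7]. A net is a finite set of labelled nodes, a type-respecting wiring of their ports and the boundary, and finitely many node-free loops. Cycles are allowed.
- Every traced symmetric monoidal category has a fully faithful, trace-preserving, strong symmetric monoidal functor into a compact closed category [JSV96].

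### 5.1. Evaluating nets

Fix a traced effectful category. We consider nets whose wires are labelled by its objects or by $R$. For lists of objects $A$ and $B$, there is a node $\langle v\rangle\colon A\to B$ for each pure morphism $v$ between their tensor products. Likewise, there is a node $[f]\colon RA\to RB$ for each computation $f$.

A net is *pure* if it has no runtime wires. It then has a value $|d|$ in $\mathbb V$.

A net $d\colon RA\to RB$ is *threaded* if its runtime wires form no closed cycle. They then form one path, which visits all effectful nodes $f_i\colon A_i\to B_i$ in some order $f_1,\dots,f_n$. Deleting the runtime and these nodes leaves a pure net, whose value we call the *pure part* of $d$:

$$v\colon A\,B_1\cdots B_n\to B\,A_1\cdots A_n.$$

For $f\colon X\to Y$ and $g\colon X'\to Y'$, write $f\ltimes g=(fX');(Yg)$. This operation is associative, with unit $\mathrm{id}_I$. Define

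$$\mathrm{ev}(d)=\mathrm{Tr}^{A_1\cdots A_n}\big((A\otimes(f_1\ltimes\dots\ltimes f_n));Jv\big)\in\mathbb C(A,B).$$

**Lemma 5.2.** *For a pure net $d$, we have $\mathrm{ev}(R\otimes d)=J|d|$. Moreover,*

$$\mathrm{ev}[f]=f,\qquad\mathrm{ev}([f]\otimes X)=f\otimes X,\qquad\mathrm{ev}(\mathrm{Tr}^U[f])=\mathrm{Tr}^Uf,\qquad\mathrm{ev}([f];[g])=f;g.$$

*Proof.* The first claim is the case $n=0$. Write $\beta$ for the symmetry. Its naturality, tightening, and yanking in $\mathbb V$ give

$$\mathrm{ev}[f]=\mathrm{Tr}^A((Af);\beta_{A,B})=\mathrm{Tr}^A(\beta_{A,A};(fA))=f.$$

The same calculation with an idle wire $X$ handles $[f]\otimes X$.

For $f\colon AU\to BU$, the pure part of $\mathrm{Tr}^U[f]$ is $\beta_{A,B}U$. By vanishing, tightening and superposing, its evaluation is $\mathrm{Tr}^A((A\,\mathrm{Tr}^Uf);\beta_{A,B})=\mathrm{Tr}^Uf$.

Finally, for $f\colon A\to B$ and $g\colon B\to C$,

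$$
\begin{aligned}
\mathrm{ev}([f];[g])&=\mathrm{Tr}^A\big((Af);\mathrm{Tr}^B((ABg);\beta_{AB,C})\big)\\
&=\mathrm{Tr}^A\big((Af);\mathrm{Tr}^B(\beta_{AB,B});(gA)\big)\\
&=\mathrm{Tr}^A\big((Af);\beta_{A,B};(gA)\big)=f;g.\qquad∎
\end{aligned}
$$

Put $\bar d=\langle|d|\rangle$ if $d$ is pure, and $\bar d=[\mathrm{ev}(d)]$ if $d$ is threaded. A *contraction* replaces $K[d]$ by $K[\bar d]$, where $K$ is a net with a hole.

**Lemma 5.3** (Substitution). *Contractions and their inverses preserve purity and the number of closed runtime cycles. They also preserve the value of a pure net and the evaluation of a threaded net.*

*Proof.* The runtime crosses $d$ and $\bar d$ in the same way: not at all, or along a single arc. This proves the first claim. Contracting a pure subnet changes neither values nor pure parts, since values respect substitution.

It remains to consider threaded $d\colon RA'\to RB'$ inside threaded $K[d]\colon RA\to RB$. Write

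$$\mathrm{ev}(d)=\mathrm{Tr}^U((A'g);Jw),$$

where $g$ is the product of the effects of $d$ and $w$ is its pure part. Let $f$ and $f'$, with domains $P$ and $Q$, be the products of the effects before and after the hole. Let $v$ be the pure part of $K[\bar d]$. Then

$$\mathrm{ev}(K[\bar d])=\mathrm{Tr}^{PA'Q}\big((A\otimes(f\ltimes\mathrm{ev}(d)\ltimes f'));Jv\big).$$

We now omit whiskerings and permutations of wires. The permutations are natural and central, and they slide along traces.

Superposing and tightening move $\mathrm{Tr}^U$ outside $f$, $f'$ and $Jv$. Centrality postpones $Jw$ until after $f'$. This gives

$$\mathrm{ev}(K[\bar d])=\mathrm{Tr}^{PA'QU}\big((AA'\otimes(f\ltimes g\ltimes f'));Jw;Jv\big).$$

By vanishing and sliding, we may trace $A'$ first. No effect touches this wire, so tightening and purity give

$$\mathrm{ev}(K[\bar d])=\mathrm{Tr}^{PUQ}\big((A\otimes(f\ltimes g\ltimes f'));J\,\mathrm{Tr}^{A'}(w;v)\big).$$

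The morphism $\mathrm{Tr}^{A'}(w;v)$ plugs the pure part of $d$ into the hole, so it is the pure part of $K[d]$. The effects of $K[d]$, in order, have product $f\ltimes g\ltimes f'$. The right-hand side is therefore $\mathrm{ev}(K[d])$. ∎

### 5.2. The structure theorem

**Theorem 5.4** (Structure of traced effectful categories). *Every traced effectful category has a symmetric, trace-preserving embedding into $\mathrm{St}(\mathbb M,R)$ for some compact closed category $\mathbb M$. For objects $A$ and $B$ in its image, the embedding misses at most one element of $\mathbb M(A,B)$ and at most one element of $\mathbb M(RA,RB)$.*

*Proof.* Consider the equivalence relation on nets generated by contractions and by identifying any two parallel nets that both contain a closed runtime cycle. Composition, tensor and trace place a net in a context and never destroy a cycle, so this relation is a congruence. Its quotient $\mathbb N$ is a traced symmetric monoidal category.

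A net $A\to B$ is either pure or contains a closed runtime cycle. A net $RA\to RB$ is either threaded or contains such a cycle. By Lemma 5.3, no net with a runtime cycle is equivalent to one without.

The same lemma shows that equivalent pure nets have equal values, and that equivalent threaded nets have equal evaluations. The converses hold by contracting the whole net. Since $|\langle v\rangle|=v$ and $\mathrm{ev}[f]=f$, the maps

$$v\mapsto\langle v\rangle\in\mathbb N(A,B),\qquad f\mapsto[f]\in\mathbb N(RA,RB)$$

are injective, and each misses at most the class of nets with a runtime cycle.

Contraction of pure nets makes the first map a traced, strong symmetric monoidal functor. By Lemma 5.2, the second preserves pure morphisms, composition, right whiskering and trace. It preserves left whiskering too, since this is right whiskering conjugated by symmetries. Finally, embed $\mathbb N$ fully faithfully into a compact closed category. ∎

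**Corollary 5.5.** *A symmetric effectful category embeds symmetrically into the state construction of a compact closed category if and only if it embeds symmetrically into a traced effectful category.*

*Proof.* One direction is Theorem 5.4. For the other, such a state construction is itself traced. ∎

**Remark 5.6.** The embedding cannot always be fully faithful. Let $\mathbb V$ be the discrete category on the additive monoid of natural numbers, and let $\mathbb C$ have one morphism between any two numbers. This effectful category is traced. Tracing out the runtime of the computation $0\to1$ gives an element of $\mathbb M(0,1)$, although $\mathbb V(0,1)$ is empty.

## 6. Bending Wires in the Plane

Delpeuch and Vicary [DV22] proved Selinger's conjecture that a free monoidal category embeds into the corresponding free pivotal category. This means that deformations of planar diagrams need not keep wires progressive. We now ask the same question for free effectful categories.

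**Definition 6.1** (Bent diagrams). For an effectful polygraph $\mathcal P$, the theory $\mathrm{Bend}(\mathcal P)$ adds a two-sided dual $X^\ast$ for each object $X$. That is, it adds pure *bends*

$$I\to XX^\ast,\qquad I\to X^\ast X,\qquad XX^\ast\to I,\qquad X^\ast X\to I,$$

subject to the snake equations. We say that *bending is sound* for $\mathcal P$ if $\mathrm{Eff}(\mathcal P)\to\mathrm{Eff}(\mathrm{Bend}(\mathcal P))$ is an embedding.

By Theorem 3.5, this is a statement about runtime diagrams whose other wires may turn. Both theorems below remain true, with the same proofs, if pure nodes may also rotate through a full turn.

### 6.1. A sufficient condition

**Theorem 6.2.** *Bending is sound if every pure generator has an input, or if every pure generator has an output. In particular, it is sound for free premonoidal categories.*

*Proof.* The two cases are reflections of each other, so assume that every pure generator has an input.

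*An invariant.* Take a sequence of layers in $\mathrm{Bend}(\mathcal P)$ with no duals in its boundary, and let $x_1,\dots,x_n$ be its effectful nodes in order. Its *graph* has the original generators as nodes. The edges are the wires, followed through bends from an output port to an input port, boundary ports included. We ignore node-free loops. The *level* of a pure node is the number of effects above it.

Let $\Pi$ be the free groupoid with objects $0,\dots,n$ and generators $l_i,r_i\colon i-1\to i$. Each edge $e$ has a word $w(e)$ in $\Pi$. We record $l_i$ or $r_i$ whenever it descends past $x_i$ on the left or on the right, and the inverse letter whenever it ascends.

Exchanging an original pure node with $x_i$ multiplies the words of all its edges by one letter or its inverse. Exchanging a bend with $x_i$ inserts or deletes a cancelling pair. All other equations take place within one level. Equal sequences therefore have the same graph and the same order of effects, and their words satisfy

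$$w'(e)=\gamma_{\mathrm{source}(e)}^{-1}\;w(e)\;\gamma_{\mathrm{target}(e)}.\tag{1}$$

Here each $\gamma_p$ is an arrow of $\Pi$, and it is an identity at effectful nodes and on the boundary.

*Raising pure nodes.* Let $d$ and $d'$ be bend-free sequences that become equal after adding bends. Their words contain no inverse letters. Choose each of them, within its class in $\mathrm{Eff}(\mathcal P)$, to minimise the sum of the levels of its pure nodes. We claim that no pure node has all its input words ending in a common letter.

Suppose some node does, say with letter $l_i$. Among these nodes, choose $p$ whose inputs span the shortest interval in the horizontal section just below $x_i$.

If this interval contained another wire, that wire would be consumed before $p$. Consider the first node to consume any wire of the interval. No wire has been inserted into the interval before it, because every pure node has an input. Its inputs thus lie strictly between two inputs of $p$, contradicting the choice of $p$.

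The inputs of $p$ are therefore consecutive, and every earlier node of level $i$ lies to their left or to their right. We can exchange $p$ with these nodes and then with $x_i$. This lowers the sum of levels, which proves the claim.

*The words agree.* We show that every $\gamma_p$ in (1) is an identity, by induction along $d$. By the induction hypothesis, $\gamma_p=w(e)^{-1}w'(e)$ for every input edge $e$ of $p$. Its reduced form is $\alpha^{-1}\alpha'$, where $\alpha$ is a suffix of $w(e)$ and $\alpha'$ is a suffix of $w'(e)$. Reduced forms are unique, so these suffixes do not depend on $e$. By the claim, both are empty. Hence $w=w'$.

*The morphisms agree.* We show, by induction on length, that bend-free sequences with the same graph, order of effects and words are equal in $\mathrm{Eff}(\mathcal P)$.

If $d$ starts with a pure node, then that node has level $0$ in $d'$ and its inputs are consecutive boundary wires. We can exchange it to the top of $d'$, where its inputs determine its position.

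If $d$ starts with $x_1$, then neither sequence has a pure node of level $0$. The position of $x_1$ is determined by the number of boundary wires whose words begin with $l_1$.

In both cases, we remove the common first layer and apply the induction hypothesis. Pure morphisms are the case $n=0$. ∎

### 6.2. A counterexample

Let $\mathcal P_0$ have one object $X$, pure generators $u\colon I\to X^2$ and $m\colon X^2\to I$, and an effectful generator $a\colon I\to I$. No equations relate $u$ and $m$. Define

$$u_2=u;(XuX),\qquad m_2=(XmX);m,\qquad c=(X^2mmX^2);m_2.$$

For any objects $A,B,C,D$, let $k$ perform three effects between their four wires:

$$k=(AB\,a\,CD);(ABC\,a\,D);(A\,a\,BCD).$$

With $h=u_2;k\colon I\to X^4$, consider the equation

$$(u_2\otimes h);c=(h\otimes u_2);c.\tag{2}$$

Its left-hand side is drawn below. The three occurrences of $a$ are marked $x,y,z$, and the runtime through them is omitted. The right-hand side has the same loop, with the effects placed between wires 1–4 instead.

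```
┌───────────┐   ┌───────────┐
│   ┌───┐   │   │   ┌───┐   │
1   2   3   4   5   6   7   8
│   │   │   │   │   │ x │   │
│   │   │   │   │   │   │ y │
│   │   │   │   │ z │   │   │
│   │   └───┘   └───┘   │   │
│   └───────────────────┘   │
└───────────────────────────┘
```

**Lemma 6.3.** *Equation (2) holds in any effectful category with pure morphisms $\eta\colon I\to X^\ast X$ and $\varepsilon\colon XX^\ast\to I$ satisfying $(X\eta);(\varepsilon X)=\mathrm{id}$.*

*Proof.* For pure $p\colon I\to AX$, $q\colon I\to BX$, $r\colon AB\to I$ and $s\colon XX\to I$, put

$$\Phi(p,q,r,s)=p;(AqX);k;(r\otimes s).$$

When $A=X$, put $\Psi(p,s)=\Phi(p,\eta,\varepsilon,s)$. By centrality, a pure morphism on any one of the four wires slides through $k$.

Let $\hat q=(qX^\ast);(B\varepsilon)$ and $t=(Aq);(rX)$. Then $q=\eta;(\hat qX)$ and $(A\hat q);r=(tX^\ast);\varepsilon$. Sliding $\hat q$ down the second wire and $t$ up the first gives

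$$\Phi(p,q,r,s)=\Psi(p;(tX),s).\tag{3}$$

For pure $f\colon X\to X$, we also have

$$\Psi(p;(fX),s)=\Psi(p,(fX);s),\qquad\Psi(p;(Xf),s)=\Psi(p,(Xf);s).\tag{4}$$

For the first equation, slide $f$ up the third wire and apply (3). For the second, slide $f$ along the fourth wire.

Now define the following pure morphisms:

$$
\begin{aligned}
g&=(u_2X);(Xm_2), & g'&=(uXu_2);(XmmX^2);(mX),\\
t_0&=(Xu);(mX), & r_1&=(X^2u_2);(X^2mX^2);m_2,\\
t_1&=(Xu);(r_1X).
\end{aligned}
$$

Interchange in the pure category gives

$$
\begin{aligned}
u;((t_0;g)X)&=(u_2u_2);(X^2mmX^2);(XmX)=u;(Xg'),\\
(Xg');m&=(XuXu_2);c=(t_1X);m.
\end{aligned}
$$

By centrality, the two sides of (2) are $\Phi(u,u,m,(gX);m)$ and $\Phi(u,u,r_1,m)$. Using (3), (4) and these two identities, we obtain

$$
\begin{aligned}
\Phi(u,u,m,(gX);m)&=\Psi(u;((t_0;g)X),m)=\Psi(u;(Xg'),m)\\
&=\Psi(u,(Xg');m)=\Psi(u,(t_1X);m)\\
&=\Psi(u;(t_1X),m)=\Phi(u,u,r_1,m).\qquad∎
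\end{aligned}
$$

**Lemma 6.4.** *Equation (2) fails in $\mathrm{Eff}(\mathcal P_0)$.*

*Proof.* We track the numbered wires through any sequence of exchanges, starting from the left-hand side. They always form a simple closed curve, with a half-turn at each pure node.

Orient the curve downwards along wire 5. The order of the wires, and their directions $\theta$ measured in anticlockwise half-turns, are as follows. They depend only on the order of the ports, so exchanges preserve them.

| wire | 5 | 6 | 7 | 2 | 3 | 4 | 1 | 8 |
|---|---|---|---|---|---|---|---|---|
| $\theta$ | 0 | 1 | 0 | −1 | −2 | −1 | 0 | 1 |

The total turn is $2\pi$. The odd wires descend, so on the page they have the inside of the curve immediately to their right and the outside immediately to their left.

*Neighbours.* Suppose that wires $i$ and $j$ are adjacent in a horizontal section, with $i$ before $j$ in the table. We claim that the gap between them is inside the curve if and only if $\theta(j)-\theta(i)=1$.

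The horizontal chord across the gap closes each of the two arcs between these wires into a simple closed curve, whose total turn is $\pm2\pi$. If the chord is inside, its two corners contribute $+\pi$, so each arc turns by $\pi$ or $-3\pi$. The two turns sum to $2\pi$, so both equal $\pi$. If the chord is outside, its corners contribute $-\pi$, so each arc turns by $3\pi$ or $-\pi$. This proves the claim.

Adjacent wires run in opposite directions. The table now gives two facts about every horizontal section:

- (N1) The right neighbour of wire 7 is wire 8.
- (N2) The left neighbour of wire 1, if there is one, is wire 6.

*An invariant.* The effects always occur in the order $x,y,z$. We show that exchanges preserve the following conditions, which hold initially.

- (a) Wires 5 and 6 pass to the left of both $x$ and $y$, and wire 8 passes to the right of both.
- (b) Wire 5 passes to the left of $z$, and wire 6 passes to its right.
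- (c) The node $x$ is outside the curve, and $y$ is inside.

Exchanging two pure nodes does not change the section at any effect. Exchanging a pure node with an effect adds or removes two wires on the same side of that effect, so it preserves (c).

To break (a) or (b), an exchange must move an endpoint of wire 5, 6 or 8 past an effect that this wire is required to pass. There are four possibilities.

1. The node creating 5 and 8 moves below $x$. This is impossible, since these wires pass on opposite sides of $x$.
2. The node consuming 5 and 6 moves above $z$. This is impossible for the same reason.
3. The node creating 6 and 7 moves below $x$. Before the move, wire 7 must then pass to the left of $x$. By (N1) and (a), the node $x$ lies between 7 and 8. It is therefore inside the curve, contradicting (c).
4. The node consuming 1 and 8 moves above $y$. Before the move, wire 1 must then pass to the right of $y$. By (N2) and (a), the node $y$ lies between 6 and 1. It is therefore outside the curve, contradicting (c).

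Every representative of the left-hand side thus has two wires that pass to the left of the first effect and end at the same node, namely 5 and 6. On the right-hand side, only wires 1 and 2 pass to the left of the first effect, and they end at different nodes. ∎

**Theorem 6.5** (Bending is unsound). *The free effectful category on $\mathcal P_0$ has no embedding into an effectful category whose pure part has left and right duals. In particular, bending is not sound for $\mathcal P_0$.*

*Proof.* The two sides of (2) are distinct by Lemma 6.4. Every effectful functor into such a category identifies them, by Lemma 6.3. ∎

## 7. Conclusions

Runtime diagrams describe every effectful category, with any equations and without a strictness assumption. A trace allows all their wires to bend, including the runtime. Without a trace, the progressive isotopy of [RS25] cannot in general be relaxed, even for free effectful categories.

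## 8. Related and Further Work

The runtime wire is due to Jeffrey [Jef97], whose calculus also includes a form of feedback. The state construction is due to Power and Robinson [PR97]. The closest results to Section 3 are the free constructions of [RS25] and [ENR25].

Møgelberg and Staton [MS14] show that every strong monad is a linear state monad. Their state object lives in a category of computations on which values act. Theorem 3.3 instead places values and runtime in one monoidal category, and it needs neither products nor symmetry. Its construction is elementary: it takes the view of effectful categories as graded monoidal categories from [ENR26], and applies the familiar device of making a partial monoid total.

Benton and Hyland [BH03] introduced premonoidal traces. Theorem 5.4 is an effectful counterpart of the structure theorem of Joyal, Street and Verity [JSV96], and we have not found it in the literature. Its separation of paths from cycles follows the idea of Kelly and Laplaza [KL80].

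One cannot obtain Theorem 5.4 by embedding an arbitrary symmetric monoidal category faithfully into a traced one, as stated in [FCC22, §6]. By Proposition 4.1, no such embedding exists for the category $\mathrm{Tot}(\mathcal E)$ of the example in Section 4.

Delpeuch [Del19] adds duals faithfully to any monoidal category, and Delpeuch and Vicary [DV22] treat pivotal structure in the free case. Theorem 6.5 shows that neither result extends to effectful categories.

Three questions remain open here. Corollary 5.5 does not give an explicit list of laws for embeddability into a traced category. Theorems 6.2 and 6.5 do not classify all polygraphs for which bending is sound. Finally, we do not know the complexity of equality in free planar effectful categories.
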